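\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}

\title{Ordering MCMC variance via time reversal,\\ with a short proof for Langevin diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Roberts and Rosenthal that enlarging the diffusion coefficient of a one-dimensional Langevin diffusion cannot increase the asymptotic variance of any functional. The proof bounds the variance from above and from below at a fixed time, in each case by reversing a martingale. It uses only It\^o's formula, reversibility and the Cauchy--Schwarz inequality, and it needs no assumption on the tails of the target density.
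\end{abstract}

\section{Introduction}\label{sec-intro}

A Markov chain Monte Carlo (MCMC) algorithm estimates an expectation $\pi(f)=\int f\,d\pi$ by averaging $f$ along a Markov process with stationary distribution $\pi$. Its accuracy is usually summarised by the asymptotic variance of this average, and one algorithm is called more efficient than another if its asymptotic variance is no larger for every $f\in L^2(\pi)$. For reversible chains in discrete time, Peskun~\cite{peskun} and Tierney~\cite{tierney} showed that efficiency improves whenever transition probability is moved off the diagonal.

Since many algorithms have diffusion limits (see, for example, \cite{RGG}), it is useful to have such a criterion for diffusions too. Roberts and Rosenthal~\cite[Theorem~1]{RR} supplied one: of two one-dimensional Langevin diffusions with the same target, the one with the pointwise larger diffusion coefficient is the more efficient. Their proof applies Peskun's theorem to approximating birth--death chains. Passing to the limit then takes a weak convergence theorem, a uniform bound on the spectral gaps, and a truncation of $f$.

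More direct arguments have since appeared. Rey-Bellet and Spiliopoulos~\cite{RBS} compare the inverses of the generators, assuming a spectral gap. The closest work to ours is that of Huang, Mao and Wang~\cite[Section~2.1]{HMW}, who give two arguments. The first, written for a half-line, reads the ordering off the explicit formula (\ref{formula}) below. It rests on the representation of the asymptotic variance as $2\pi(fGf)$, where $G$ is the Green operator on $L^2(\pi)$, which they prove under exponential ergodicity. One must then identify $Gf$ with an explicit solution of the Poisson equation, and discard boundary terms at infinity. The second works in any dimension and without tail conditions. It rests on a variational formula over the domain of the Dirichlet form, and on a description of that domain. In all of these arguments the final comparison is immediate, and the work lies in connecting the variance of a time average with the $L^2$ theory of the generator.

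In this paper, we bypass that theory (Section~\ref{sec-compare}). We work at a fixed time $T$, and bound the variance from above (Lemma~\ref{upperlemma}) and from below (Lemma~\ref{lowerlemma}) by a few lines of computation each. The two bounds meet as $T\to\infty$, which proves the ordering (Theorem~\ref{mainthm}). No approximating process, spectral gap, spectral theorem, operator domain or ergodic theorem is involved, and we never need to know whether the solution of the Poisson equation is integrable. We then explain (Section~\ref{sec-tails}) what the tail assumption of~\cite{RR} contributes.

The ingredients have a history. Formula (\ref{formula}) is classical as the variance in the central limit theorem for one-dimensional diffusions; see \cite{mandl,vdVvZ}. Lemma~\ref{upperlemma} is an instance of the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}. Lemma~\ref{lowerlemma} is a finite-time form of one half of the variational description of the asymptotic variance that goes back to Kipnis and Varadhan~\cite{KV}. Related lower bounds appear in the physics literature~\cite{DGS}, including finite-time ones obtained by stochastic calculus~\cite{DG}. What we offer is the proof that results from combining these ideas, and in particular the one-line identity (\ref{key}), which takes the place of the operator theory.

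\section{Comparison of Langevin diffusions}\label{sec-compare}

Let $\X$ be $\R$ or a compact interval $[a,b]$. Let $\pi$ be a positive $C^1$ probability density on $\X$, and let $\sigma$ be a positive $C^1$ function on $\X$. The Langevin diffusion $X=X^\sigma$ solves
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dB_t+\bigl(\tfrac12\sigma^2(\log\pi)'+\sigma\sigma'\bigr)(X_t)\,dt,
\end{equation}
with reflection at $a$ and $b$ if $\X=[a,b]$. As in~\cite{RR}, it is assumed to be nonexplosive and is run in stationarity, so $X_0\sim\pi$. The associated differential operator is
\[
\cL u=\frac{(\sigma^2\pi u')'}{2\pi}.
\]
The asymptotic variance of a functional $f$ is
\begin{equation}\label{Vdef}
V(f,\sigma)=\lim_{T\to\infty}\frac1T\Var\biggl(\int_0^T f(X^\sigma_t)\,dt\biggr),
\end{equation}
and $X^{\sigma_1}\succeq X^{\sigma_2}$ means that $V(f,\sigma_1)\le V(f,\sigma_2)$ for all $f\in L^2(\pi)$.

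The theorem in~\cite{RR} also assumes that $\sigma$ is bounded away from $0$ and $\infty$, and that:
\begin{itemize}
\item[(A1)] $\log\pi$ is Lipschitz.
\item[(A2)] Either $\X=[a,b]$, or there are $K,r>0$ such that $e^{r|x|}\pi(x)$ is nonincreasing in $|x|$ on each of the half-lines $x>K$ and $x<-K$.
\end{itemize}
None of these further conditions is imposed in this section, so the following statement contains \cite[Theorem~1]{RR}.

\begin{theorem}\label{mainthm}
Let $f\in L^1(\pi)$, and put $F(x)=\int_{y\le x}\bigl(f(y)-\pi(f)\bigr)\pi(y)\,dy$. Then the limit \textup{(\ref{Vdef})} exists in $[0,\infty]$, and
\begin{equation}\label{formula}
V(f,\sigma)=4\int_\X\frac{F(x)^2}{\sigma^2(x)\pi(x)}\,dx.
\end{equation}
In particular, if $X^{\sigma_1}$ and $X^{\sigma_2}$ have the same target $\pi$, and $\sigma_1\ge\sigma_2$ on $\X$, then $X^{\sigma_1}\succeq X^{\sigma_2}$.
\end{theorem}

\begin{remark}
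The display defining $\succeq$ in~\cite{RR} has $T^{-1/2}$ in place of $T^{-1}$, while the proof there uses $T^{-1}$. Theorem~\ref{mainthm} covers that reading as well: with $T^{-1/2}$, both limits are $0$ if $f$ is a.e.\ constant, and both are infinite otherwise.
\end{remark}

\subsection{Proof of Theorem~\ref{mainthm}}

We use two textbook facts.

\medskip\noindent
\emph{It\^o's formula.} Suppose that $u\in C^1(\X)$ has a locally absolutely continuous derivative, with $u'(a)=u'(b)=0$ if $\X=[a,b]$. It\^o's formula holds for such functions, with $u''$ taken almost everywhere \cite[Theorem~VI.1.5 and Corollary~VI.1.6]{RY}, and the reflection terms vanish. Thus
\[
M^u_t:=u(X_t)-u(X_0)-\int_0^t\cL u(X_s)\,ds=\int_0^t(\sigma u')(X_s)\,dB_s .
\]
(Null sets do not matter here, since each $X_s$ has density $\pi$.) If $\int(\sigma u')^2\pi\,dx<\infty$, then by stationarity $M^u$ is a square-integrable martingale, with
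\begin{equation}\label{isometry}
\E\bigl[(M^u_T)^2\bigr]=T\int(\sigma u')^2\pi\,dx .
\end{equation}

\noindent
\emph{Reversibility.} A regular one-dimensional diffusion has a symmetric transition density with respect to its speed measure \cite[Section~4.11]{IM}. The speed measure of (\ref{sde}) is a multiple of $\pi(x)\,dx$. Hence, for every $t$, the reversed path $(X_{t-s})_{0\le s\le t}$ has the same law as $(X_s)_{0\le s\le t}$.

\medskip
Subtracting a constant, we may assume that $\pi(f)=0$. Then $F'=f\pi$ a.e., and $F$ tends to $0$ at both ends of $\X$. Write
\[
S_T=\int_0^T f(X_t)\,dt,\qquad \psi=\frac{2F}{\sigma\sqrt\pi},\qquad W=\int\psi^2\,dx,
\]
so that $\Var(S_T)=\E[S_T^2]$ and $W$ is the right-hand side of (\ref{formula}).

\begin{lemma}\label{upperlemma}
For every $T>0$, we have $\E[S_T^2]\le TW$.
\end{lemma}

\begin{proof}
We may assume that $W<\infty$. Let $g$ be a primitive of $-2F/(\sigma^2\pi)$. It\^o's formula applies to $g$, with $\cL g=-f$ and $\int(\sigma g')^2\pi\,dx=W$. So, writing $D=g(X_T)-g(X_0)$, we have $M^g_T=S_T+D$, and (\ref{isometry}) gives $\E[(S_T+D)^2]=TW$. Reversing the path on $[0,T]$ preserves $S_T$ and changes the sign of $D$, so $\E[(S_T-D)^2]=TW$ too. Now take expectations in $2S_T^2\le(S_T+D)^2+(S_T-D)^2$.
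\end{proof}

For the opposite bound, we correlate $S_T$ with a martingale whose values are unchanged by reversal.

\begin{lemma}\label{lowerlemma}
We have $\liminf_{T\to\infty}T^{-1}\E[S_T^2]\ge W$.
\end{lemma}

\begin{proof}
Let $\varphi\not\equiv0$ be a $C^1$ function with compact support in the interior of $\X$, and let $u$ be a primitive of $\varphi/(\sigma\sqrt\pi)$. Then $u$ and $\cL u$ are bounded. Consider
\[
Y_t=2u(X_0)+M^u_t=u(X_0)+u(X_t)-\int_0^t\cL u(X_s)\,ds .
\]
The first expression shows that $Y$ is a martingale, with $\E[Y_T^2]=4\pi(u^2)+T\int\varphi^2\,dx$ by (\ref{isometry}). The second shows that $Y_t$ is bounded, and is unchanged when the path on $[0,t]$ is reversed. Using the martingale property, then reversibility, then the martingale property again, we find that for $0\le t\le T$,
\begin{equation}\label{key}
\E[f(X_t)Y_T]=\E[f(X_t)Y_t]=\E[f(X_0)Y_t]=\E[f(X_0)Y_0]=2\pi(fu).
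\end{equation}
Since $u$ is bounded and $F$ vanishes at the ends of $\X$, integration by parts gives $2\pi(fu)=-2\int Fu'\,dx=-\int\psi\varphi\,dx$. Integrating (\ref{key}) over $t$ therefore yields $\E[S_TY_T]=-T\int\psi\varphi\,dx$. By the Cauchy--Schwarz inequality,
\[
\frac{\E[S_T^2]}{T}\ \ge\ \frac{\bigl(\int\psi\varphi\,dx\bigr)^2}{\int\varphi^2\,dx+4\pi(u^2)/T}
\ \longrightarrow\ \frac{\bigl(\int\psi\varphi\,dx\bigr)^2}{\int\varphi^2\,dx}
\qquad\text{as }T\to\infty.
\]
The supremum of the last ratio over $\varphi$ is $\int\psi^2\,dx=W$, whether or not this is finite. (Approximate $\psi\mathbf 1_J$ in $L^2(dx)$ by $C^1$ functions supported in a compact interval $J$, and let $J$ increase to the interior of $\X$.)
\end{proof}

Lemmas~\ref{upperlemma} and~\ref{lowerlemma} together give (\ref{formula}). Since $F$ does not depend on $\sigma$, the right-hand side of (\ref{formula}) is nonincreasing in $\sigma$. This completes the proof of Theorem~\ref{mainthm}.\qed

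\section{Exponential tails and finite variance}\label{sec-tails}

Nothing in this section is needed for Theorem~\ref{mainthm}. We record that the additional hypotheses of~\cite{RR} make the variances being compared finite.

\begin{proposition}\label{finiteprop}
If \textup{(A2)} holds and $\inf\sigma>0$, then $V(f,\sigma)<\infty$ for all $f\in L^2(\pi)$.
\end{proposition}

\begin{proof}
Take $\pi(f)=0$, and fix $c\in\X$. By (A2), and since $\pi$ is continuous and positive, there is an integrable function $\kappa(z)=Ce^{-r|z|/2}$ such that
\begin{equation}\label{kernel}
\sqrt{\pi(y)/\pi(x)}\le\kappa(y-x)\qquad\text{whenever $x$ lies between $c$ and $y$}.
\end{equation}
(If $\X=[a,b]$, any $r>0$ will do, and we extend functions by zero outside $\X$.) Write $F(x)=-\int_{y\ge x}f\pi\,dy$ for $x\ge c$, and $F(x)=\int_{y\le x}f\pi\,dy$ for $x<c$. Then (\ref{kernel}) gives $|F|/\sqrt\pi\le\kappa*(|f|\sqrt\pi)$. By Young's convolution inequality, $F/\sqrt\pi\in L^2(dx)$, so the integral in (\ref{formula}) is finite.
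\end{proof}

\begin{remark}
Under these hypotheses, one can even do without reversibility. Let $g$ be as in Lemma~\ref{upperlemma}, with $g(c)=0$. We have just seen that $W<\infty$ and $g'\sqrt\pi\in L^2(dx)$. Also (\ref{kernel}) gives $|g|\sqrt\pi\le\kappa*(|g'|\sqrt\pi)$, so $g\in L^2(\pi)$. Thus $M^g_T-S_T=g(X_T)-g(X_0)$ stays bounded in $L^2$, and (\ref{isometry}) shows that $T^{-1}\E[S_T^2]\to W$. This is the usual Poisson equation method; see, for example, \cite[Section~3]{CCG}.
\end{remark}

Without (A2), the variance can be infinite even for bounded $f$. For instance, let $\pi$ be the standard Cauchy density and $f(x)=\operatorname{sgn}(x)$. Then $F^2/\pi$ tends to a positive constant as $|x|\to\infty$. So (\ref{formula}) is infinite for $\sigma\equiv1$, but finite for $\sigma^2(x)=1+x^2$.

\section{Discussion}

We have derived the efficiency ordering of Langevin diffusions from two applications of time reversal. The first removes the term $g(X_T)-g(X_0)$, which would otherwise have to be estimated. The second computes exactly the covariance of the time average with a test martingale. The argument treats bounded and unbounded functionals together, and likewise the line and the reflecting interval.

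Formula (\ref{formula}) also shows that the condition $\sigma_1\ge\sigma_2$ is necessary for the ordering. If $\sigma_1<\sigma_2$ on an open interval, choose a nonzero $C^1$ function $F$ with compact support in that interval, and set $f=F'/\pi$. Then $V(f,\sigma_1)>V(f,\sigma_2)$.

Finally, identity (\ref{key}) uses only reversibility and the martingale property, so it is not tied to one dimension. Lemma~\ref{upperlemma}, on the other hand, relies on an explicit solution of the Poisson equation, and for the multidimensional comparison we refer to~\cite{HMW}. The results of~\cite{RR} on simulated tempering are separate from the comparison theorem, and we have not considered them here.

\end{document}
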